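\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\HH}{\mathcal H}

\begin{document}
\parindent12pt \parskip8pt

\begin{titlepage}
\begin{center}
{\Large\bf On Darboux transformation and soliton resolution\\[4pt] for the supersymmetric sine-Gordon equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
The $N$-fold Darboux transformation of the super sine-Gordon equation is written as a ratio of Pfaffians and is shown to be regular and invertible for real data. It is then used to find the large time behaviour of every real, rapidly decaying, Grassmann-valued solution with generic body. Such a solution is the $N$-fold transform of a solution that decays like $t^{-1/2+\epsilon}$. It resolves into super solitons with a remainder of the same order, apart from secular terms proportional to the nilpotent parts of the eigenvalues. An exact solution shows that the exponent $1/2$ is optimal and that the secular terms do occur.
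\end{abstract}
\vspace{1cm}
PACS: 02.30.Ik, 11.30.Pb
\end{titlepage}

The super sine-Gordon equation is among the oldest supersymmetric integrable systems, and many of its exact solutions are known. Its B\"acklund transformation was found in \cite{CK}. The direct scattering problem and the factorization of soliton collisions were studied in \cite{KT}, and a bilinear form was given in \cite{GRC}. The Darboux transformation \cite{MS} was applied to it by Liu and Ma\~nas \cite{LM}, who obtained Pfaffian solutions. Siddiq, Hassan and Saleem \cite{SHS} gave the transformation for a $3\times3$ linear system in superspace and proposed a Crum type formula for $N$ super solitons, which was reconsidered in \cite{Ber}. For the ordinary sine-Gordon equation it is also known that solitons govern the Cauchy problem: generic solutions split into kinks, breathers and decaying radiation \cite{CVZ,CLL}. We know of no such result in the presence of fermions. It does not follow from the bosonic one, since the energy gives no bound on the nilpotent components of the fields.

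In this work we show that the super solitons of the Darboux transformation describe all localized solutions with generic body. There is no smallness assumption, and the number of Grassmann generators is any finite number. We first prove a closed formula for the $N$-fold transformation, which corrects those of \cite{SHS,Ber}. We then show that each such solution is an $N$-fold transform of a dispersing solution, and deduce its resolution into super solitons. The statement differs from the bosonic one: when an eigenvalue has a nilpotent part, the remainder can grow. The idea of removing solitons by a Darboux transformation before taking the large time limit is known from the bosonic theory, see for instance \cite{DP}. We also use the factorization of Deift and Zhou \cite{DZ}, and Hardy projections in the manner of Varzugin \cite{Var} and Do \cite{Do}.

Let $\Lambda$ be a real Grassmann algebra with finitely many generators, with any norm $|\cdot|$. A bar conjugates complex coefficients without reversing products, and ``real'' means invariant under it. The body of $z$ is written $z^\circ$, and $z-z^\circ$ is its soul. Functions of an even element are defined by Taylor expansion about its body. We put
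\[
x^\pm=\tfrac12(t\pm x),\qquad \partial_\pm=\partial_t\pm\partial_x,\qquad D_\pm=\frac{\partial}{\partial\theta^\pm}+\theta^\pm\partial_\pm ,
\]
and write the equation for an even superfield $\Phi$ as
\begin{equation}\label{ssg}
D_+D_-\Phi=\sin\Phi .
\end{equation}
A solution is determined by the values $w=(u,\alpha,\beta)$ of $(\Phi,D_+\Phi,D_-\Phi)$ at $\theta^\pm=0$. They satisfy
\begin{equation}\label{comp}
\partial_+\partial_-u=-\sin u\cos u+\alpha\beta\sin u,\quad \partial_-\alpha=-\beta\cos u,\quad \partial_+\beta=\alpha\cos u .
\end{equation}
The vacua are $w=(n\pi,0,0)$, $n\in\mathbb Z$. We call a real solution \emph{localized} if $\sin u,u_x,u_t,\alpha,\beta$ are Schwartz functions of $x$ at $t=0$. The function $2u^\circ$ solves the sine-Gordon equation. Every other Grassmann coefficient solves a linear Klein-Gordon or Dirac equation with a source built from coefficients of lower degree. The usual weighted energy estimates therefore show that such Cauchy data give a unique global smooth solution, which stays localized, locally uniformly in $t$.

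With $E=e^{i\Phi}$, equation \eqref{ssg} is the compatibility condition of the following system for $\Psi=(\psi,\phi,\chi)$, where $\psi,\phi$ are even and $\chi$ is odd:\footnote{This is the system of \cite{SHS}. Their variables, marked by a prime, are related to ours by $\theta'^\pm=\pm e^{i\pi/4}\theta^\pm$, $\lambda=-2\lambda'$ and $\chi=2ie^{i\pi/4}\sqrt{\lambda'}\,\chi'$.}
\begin{equation}\label{lin}
\begin{aligned}
D_+\psi&=-E\chi/2\lambda,& D_-\psi&=i(D_-\Phi)\psi+\chi/2,\\
D_+\phi&=E^{-1}\chi/2\lambda,& D_-\phi&=-i(D_-\Phi)\phi-\chi/2,\\
D_+\chi&=E^{-1}\psi-E\phi,\qquad& D_-\chi&=\lambda(\psi-\phi).
\end{aligned}
\end{equation}
If $\Phi$ is real and $\Psi$ is a solution at $\lambda$, then $\Psi^*=(\bar\phi,\bar\psi,-\bar\chi)$ is a solution at $\bar\lambda$.

Let $f$ be the column $(\psi+\phi,\psi-\phi,\chi)^T$ at $\theta^\pm=0$. Denote the matrix units by $e_{jk}$ and set
\[
P=\diag(0,1,1),\qquad \sigma=e_{12}+e_{21},\qquad R=e^{iu\sigma},
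\]
\[
g_+=R(I+i\alpha e_{13}),\qquad g_-=I-i\beta e_{31}.
\]
Since $D_\pm^2=\partial_\pm$, the system \eqref{lin} gives $\partial_\pm f=U_\pm f$, with
\begin{equation}\label{lax}
\begin{aligned}
U_+&=-\lambda^{-1}g_+Pg_+^{-1}-i\alpha e_{31}R^{-1},\\
U_-&=\lambda\, g_-Pg_-^{-1}+i(\partial_-u)\sigma-i\beta e_{13}.
\end{aligned}
\end{equation}
A solution of either system is fixed by its arbitrary value at one point, so $\Psi$ and $f$ determine each other. On a vacuum, $f=e^{\eta P}c$, where $c$ is constant and $\eta=\lambda x^--x^+/\lambda$.

Given a solution $\Psi_1$ at $\lambda_1$, the one-fold Darboux transformation of \cite{SHS} reads
\begin{equation}\label{dt}
\begin{aligned}
E[1]&=E\,\phi_1/\psi_1,\\
\psi[1]&=\lambda\phi-(\lambda_1\phi_1\psi+\tfrac12\chi_1\chi)/\psi_1,\\
\phi[1]&=\lambda\psi-(\lambda_1\psi_1\phi+\tfrac12\chi_1\chi)/\phi_1,\\
\chi[1]&=-(\lambda+\lambda_1)\chi+\lambda\chi_1(\psi/\psi_1+\phi/\phi_1).
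\end{aligned}
\end{equation}
It preserves \eqref{ssg} and \eqref{lin}, and it gives
\begin{equation}\label{dtf}
\begin{aligned}
D_+\Phi[1]&=D_+\Phi-\frac{i\chi_1}{2\lambda_1}\Big(\frac{E}{\psi_1}+\frac{E^{-1}}{\phi_1}\Big),\\
D_-\Phi[1]&=-D_-\Phi+\frac{i\chi_1}{2}\Big(\frac1{\psi_1}+\frac1{\phi_1}\Big).
\end{aligned}
\end{equation}

To iterate it, take solutions $\Psi_j$ at even parameters $\lambda_j$, $1\le j\le N$, and define a skew matrix by
\[
S_{jk}=\frac{\lambda_k\psi_j\phi_k-\lambda_j\phi_j\psi_k-\frac12\chi_j\chi_k}{\lambda_j+\lambda_k},\qquad S_{0k}=-S_{k0}=\psi_k .
\]
For an ordered set $J$ of positive indices, let $\tau_J$ be the Pfaffian of $S$ on $J$ if $|J|$ is even, and on $(0,J)$ if $|J|$ is odd. Put $\tau=\tau_{1\dots N}$. A tilde denotes the exchange of all $\psi_j$ with $\phi_j$. We claim that
\begin{equation}\label{pf}
\Phi[N]=\Phi+i\ln\frac{\tau}{\tilde\tau},\qquad
\psi[N]=\frac{\tau_{1\dots N+1}}{\tau}\prod_{j=1}^N(\lambda+\lambda_j),
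\end{equation}
where the index $N+1$ stands for $(\lambda,\Psi)$, and that $\phi[N]$ is obtained from $\psi[N]$ by adding tildes. This is the counterpart for \eqref{lin} of the Pfaffians of \cite{LM}.

For the proof, put $\hat\Psi=\Psi[1]/(\lambda+\lambda_1)$, so that $\hat\psi_k=S_{1k}/\psi_1$. The computation is algebraic and homogeneous in $\Psi_1$, so we may take $\psi_1=1$. With $y=\chi-\chi_1\psi$, equations \eqref{dt} become
\begin{align*}
\lambda\phi&=(\lambda+\lambda_1)\hat\psi+\lambda_1\phi_1\psi+\tfrac12\chi_1y,\\
\lambda\hat\phi&=(\lambda-\lambda_1)\psi-(\lambda_1\hat\psi+\tfrac12\chi_1y)/\phi_1,\qquad
\hat\chi=-y+\chi_1\hat\psi/\phi_1 .
\end{align*}
Substitution gives
\begin{align*}
(\lambda_j+\lambda_k)S_{jk}&=(\lambda_k+\lambda_1)\psi_j\hat\psi_k-(\lambda_j+\lambda_1)\hat\psi_j\psi_k-\tfrac12y_jy_k,\\
(\lambda_j+\lambda_k)\hat S_{jk}&=(\lambda_k-\lambda_1)\hat\psi_j\psi_k-(\lambda_j-\lambda_1)\psi_j\hat\psi_k-\tfrac12y_jy_k,
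\end{align*}
and hence
\begin{equation}\label{rec}
\hat S_{jk}=S_{jk}+\hat\psi_j\psi_k-\psi_j\hat\psi_k .
\end{equation}
It follows that $\tau_{1J}=\psi_1\hat\tau_J$. For even $|J|$ this holds because $\hat S$ is the Schur complement of the block $(0,1)$ of $S$. For odd $|J|$ the last two terms of \eqref{rec} are removed by adding multiples of the border $\hat\psi_k=S_{1k}/\psi_1$ to the other rows and columns. The same argument applies with tildes, and \eqref{pf} follows by induction.

The component $\chi[N]$ is determined by $D_-\psi[N]$. Thus $\Psi[N]=T(\lambda)\Psi$, where $T$ is polynomial in $\lambda$ and symmetric in the $N$ data. Its only nonconstant denominators are powers of $\tau$ and $\tilde\tau$. The equations satisfied by $\Phi[N]$ and $\Psi[N]$ are identities between rational functions of indeterminates, on which $D_\pm$ act through \eqref{ssg} and \eqref{lin}. The intermediate denominators have nonzero polynomial bodies and so are not zero divisors. The identities therefore hold wherever $\tau$ and $\tilde\tau$ are invertible, even if an intermediate step is singular.

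To compare with \cite{SHS,Ber}, let $\Delta_J$ be the determinant with rows $\psi_j,\lambda_j\phi_j,\lambda_j^2\psi_j,\dots$ for $j\in J$, and $\Delta_\emptyset=1$. When all $\chi_j$ vanish, $\psi[n]$ is a combination of $\psi,\lambda\phi,\lambda^2\psi,\dots$ with top coefficient $1$ which vanishes on $\Psi_1,\dots,\Psi_n$. Cramer's rule then gives $\tau_J\prod_{j<k\in J}(\lambda_j+\lambda_k)=\Delta_J$. Expanding the Pfaffian in the terms $\chi_j\chi_k$, we get in general
\begin{equation}\label{crum}
\tau\prod_{j<k}(\lambda_j+\lambda_k)=\sum_{|A|\ \rm even}\operatorname{sgn}(A,A^c)\,(-\tfrac12)^{|A|/2}\,h_A\,\chi_A\,\Delta_{A^c}\prod_{j\in A,\,k\notin A}(\lambda_j+\lambda_k).
\end{equation}
Here $A$ runs over subsets of $\{1,\dots,N\}$, $\chi_A$ is the ordered product of the $\chi_j$ with $j\in A$, and
\[
h_A=\prod_{j<k\in A}(\lambda_j+\lambda_k)\sum_{\text{pairings of }A}\ \prod_{\text{pairs }\{j,k\}}\frac1{\lambda_j+\lambda_k}.
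\]
One has $h_A=1$ for $|A|\le2$, but $h_A$ has degree four for $|A|=4$. The general expressions printed in \cite{SHS,Ber} lack this factor for odd $N\ge5$.

We now impose reality. The data $(\lambda_j,\Psi_j)$ for a real $\Phi$ will be called \emph{admissible} if
\begin{itemize}
\item the $\lambda_j^\circ$ are distinct and lie all in $\re\lambda>0$ or all in $\re\lambda<0$;
\item no vector $(\psi_j^\circ,\phi_j^\circ)$ vanishes;
\item there is an involution $j\mapsto j^*$ with $\lambda_{j^*}=\bar\lambda_j$ and $\Psi_{j^*}=\Psi_j^*$.
\end{itemize}

\noindent{\bf Lemma 1.} {\it For admissible data, $\tau$ and $\tilde\tau$ are invertible everywhere and $\Phi[N]$ is a smooth real solution. Moreover, $\Phi$ is the $N$-fold transform of $\Phi[N]$ by admissible data with parameters $-\lambda_j$.}

\noindent{\it Proof.} We have $\bar\tau=\pm\tilde\tau$, so reality follows from invertibility. For the latter we pass to bodies and put
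\[
\Gamma_{jk}=\frac{\psi_j\phi_k+\phi_j\psi_k}{\lambda_j+\lambda_k}.
\]
Up to an overall sign, $(\Gamma_{j^*k})$ is the Gram matrix of the independent functions $s\mapsto e^{-\lambda_js}(\psi_j,\phi_j)$ on a half-line. Hence $\Gamma$ is invertible. Since $S_{jk}=\Gamma_{jk}\lambda_k-\phi_j\psi_k$, the equations $\sum_kS_{jk}y_k=0$ and $\sum_k\psi_ky_k=0$, with $1\le j,k\le N$, force $y=0$. The kernel of the matrix defining $\tau$ thus meets a hyperplane only in zero: the hyperplane is $\sum\psi_ky_k=0$ for even $N$, and $y_0=0$ for odd $N$. A skew matrix of even order has a kernel of even dimension, so this kernel is zero.

For the inverse, substitution in \eqref{lin} shows that
\[
\Psi_1^\sharp=\big(1/\psi_1,\ 1/\phi_1,\ \chi_1/\psi_1\phi_1\big)
\]
solves the system of $\Phi[1]$ at $-\lambda_1$. It carries $\Phi[1]$ back to $\Phi$, which settles $N=1$. For $N=2$, write $S=S_{12}$ and apply this to the last step, in either order. We obtain the following solutions for $\Phi[2]$ at $-\lambda_1$ and $-\lambda_2$:
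\begin{align*}
\Psi_1^\sharp&=\Big(-\frac{\psi_2}{S},\ -\frac{\phi_2}{\tilde S},\ \frac{(\psi_1\phi_2-S)\chi_2-\psi_2\phi_2\chi_1}{S\tilde S}\Big),\\
\Psi_2^\sharp&=\Big(\frac{\psi_1}{S},\ \frac{\phi_1}{\tilde S},\ \frac{(\phi_1\psi_2+S)\chi_1-\psi_1\phi_1\chi_2}{S\tilde S}\Big).
\end{align*}
They are admissible when $2=1^*$. From $\tilde S-S=\phi_1\psi_2-\psi_1\phi_2$ we find $\chi_1^\sharp\chi_2^\sharp=\chi_1\chi_2/S\tilde S$. Therefore $S^\sharp=-1/S$ and $\tilde S^\sharp=-1/\tilde S$, so these data carry $\Phi[2]$ back to $\Phi$.

Finally, $T$ respects the operation $*$. By \eqref{dt}, its body has diagonal blocks with determinants $\prod(\lambda_j^2-\lambda^2)^\circ$ and $\prod(-\lambda-\lambda_j)^\circ$. So $T$ and $T^{-1}$ preserve admissibility of data at further parameters in the same half-plane. We can therefore split the transformation into the orbits of $j\mapsto j^*$, invert the orbits in reverse order, and combine the inverses into one admissible $N$-fold transformation. $\square$

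By \eqref{pf} and \eqref{lin}, the transformed fields at a point are given by a fixed function,
\begin{equation}\label{D}
(e^{iu},\alpha,\beta)[N]=\mathcal D(e^{\pm iu},\alpha,\beta;f_1,\dots,f_N).
\end{equation}
It is a polynomial divided by $\tau\tilde\tau$, and it is homogeneous of degree zero in each $f_j$. The proof of invertibility was pointwise. By compactness, for fixed $\lambda_j$ the numbers $|\tau^\circ|$ and $|\tilde\tau^\circ|$ are bounded below by a positive multiple of $\prod|f_j^\circ|$ on all admissible data.

Call a vector \emph{pure} if it has nonzero body and lies in $\ker P$ or in $\operatorname{im}P$. By \eqref{dt} and \eqref{dtf}, a step with pure $f_1$ maps a vacuum to a vacuum. In the two cases it acts on $f$ by the constant matrices
\begin{equation}\label{pure}
\begin{pmatrix}\lambda-\lambda_1&0&0\\0&-\lambda-\lambda_1&0\\0&0&-\lambda-\lambda_1\end{pmatrix},\qquad
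\begin{pmatrix}\lambda+\lambda_1&0&0\\0&\lambda_1-\lambda&-\gamma\\0&\lambda\gamma&-\lambda-\lambda_1\end{pmatrix},
\end{equation}
where $\gamma=\chi_1/\psi_1$. These are block diagonal, by which we shall mean that they commute with $P$.

To a parameter $\lambda_j$ we attach the velocity
\[
v_j=\frac{|\lambda_j^\circ|^2-1}{|\lambda_j^\circ|^2+1}.
\]
A \emph{super soliton of velocity $v$} is a transform of a vacuum by admissible data for which all $v_j$ equal $v$. One real parameter gives a super kink, such as
\[
u=-2\arctan e^{\eta},\qquad \alpha=\lambda^{-1}\gamma\sech\eta,\qquad\beta=-\gamma\sech\eta,
\]
with $\gamma$ an odd constant. A conjugate pair gives a super breather. In general a super soliton consists of kinks and breathers that travel together.

We next need the Jost solutions of a localized solution, cf.\ \cite{KT,FT}. Put $U=\frac12(U_+-U_-)$ and $z=-\frac12(\lambda+\lambda^{-1})$. Then $f_x=Uf$, and $U-zP$ is a Schwartz function of $x$. For imaginary $\lambda\ne0$ the usual Volterra equations give matrix solutions $J^\pm e^{\eta P}$ of both equations $\partial_\pm f=U_\pm f$, with $J^\pm\to I$ as $x\to\pm\infty$. They are related by a matrix independent of $x$ and $t$,
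\[
J^-e^{\eta P}=J^+e^{\eta P}\Sigma,\qquad \Sigma=\begin{pmatrix}a&b'\\b&d\end{pmatrix},
\]
where $a$ is a scalar and $d$ is a $2\times2$ block. Let $J_1$ be the first column of $J$ and $J_2$ the other two. Then $J_1^-,J_2^+,a$ extend analytically to $\re\lambda>0$, and $J_1^+,J_2^-,d$ to $\re\lambda<0$. In the open half-planes $J_1$ tends to $\ker P$ and $J_2$ to $\operatorname{im}P$ at both ends of the $x$ axis, faster than any power and with all derivatives. In particular $J_1^-\to(a,0,0)^T$ as $x\to+\infty$.

For imaginary $\lambda$ the matrix $U^\circ$ is anti-Hermitian, and $\Sigma^\circ\in SU(2)\times\{1\}$. Consequently
\begin{equation}\label{unit}
d^\circ(\lambda)=\diag\big(\overline{a^\circ(-\bar\lambda)},1\big),\qquad (b'd^{-1})^\circ=-\big((ba^{-1})^\circ\big)^\dagger,
\end{equation}
the second relation holding at the points of the imaginary axis where $a^\circ\neq0$.

To study $\lambda\to\infty$ and $\lambda\to0$ we substitute $f=g_-h$ and $f=g_+h$ respectively. This gives $h_x=(zP+Q)h$, where $Q$ is Schwartz in $x$ and affine in the small parameter $\lambda^{\mp1}$. When that parameter is zero, the block diagonal part of $Q$ is, respectively,
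\begin{equation}\label{diag}
\tfrac12(\beta\,\partial_-u-\alpha\sin u)\,e_{32},\qquad \tfrac12(\alpha\,\partial_+u+\beta\sin u)\,e_{23}.
\end{equation}
Successive gauge transformations $I+z^{-n}X_n$, with $X_n$ off-diagonal and Schwartz, make the off-diagonal part of $Q$ smaller than any given power of $1/z$. They do not alter $\Sigma$. Two facts follow.

First, up to errors $O(1/z)$ in the closed half-planes, the analytic columns and $a,d$ are those of the block diagonal systems \eqref{diag}. In particular $a(\infty)=1$ and $a(0)=\pm1$.

Second, $b$ and $b'$ vanish faster than any power at $0$ and $\infty$. The Volterra equations bound each $\lambda$-derivative of $\Sigma$ by a power of $1+|z|$. By interpolation, the derivatives of $b$ and $b'$ vanish there in the same way.

The function $a^\circ$ is the inverse transmission coefficient of the sine-Gordon solution $2u^\circ$. We say that the body is \emph{generic} if $a^\circ$ has no zeros on the imaginary axis and only simple zeros in $\re\lambda>0$. This is the customary assumption of the bosonic theory \cite{CLL}, and it places no condition on the fermions or on the soul of $u$. The number $N$ of zeros is then finite. Each is the body of a unique even zero $\mu_j$ of $a$, found degree by degree. Our main result is the following.

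\noindent{\bf Theorem.} {\it Let $\Phi$ be a localized solution of \eqref{ssg} with generic body. Put $\lambda_j=-\mu_j$ and $\nu_j=\lambda_j-\lambda_j^\circ$, and let $\mathcal V$ be the set of the velocities $v_j$. Let $0<\epsilon<1/4$.

{\rm(i)} $\Phi$ is the $N$-fold transform \eqref{pf}, by admissible data with parameters $\lambda_j$, of a localized solution $\Phi_0$ whose function $a^\circ$ has no zeros in $\re\lambda\ge0$.

{\rm(ii)} For some integer $n_0$ and all large $t$,
\[
\sup_x|w_0(x,t)-(n_0\pi,0,0)|\le Ct^{-1/2+\epsilon}.
\]

{\rm(iii)} There are an integer $n$ and super solitons $w_v$, $v\in\mathcal V$, where $w_v$ has as parameters the $\lambda_j$ of velocity $v$, such that for all large $t$
\begin{equation}\label{main}
w=(n\pi,0,0)+\sum_{v\in\mathcal V}w_v+\sum_{m_1,\dots,m_N\ge0}(t\nu_1)^{m_1}\cdots(t\nu_N)^{m_N}\mathcal R_m,
\end{equation}
with $\sup_x|\mathcal R_m(x,t)|\le Ct^{-1/2+\epsilon}$. For $m\neq0$, $\mathcal R_m$ vanishes outside the strips $|x-vt|\le t^\epsilon$, $v\in\mathcal V$.}

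The last sum is finite because the $\nu_j$ are nilpotent. If they vanish, the solution converges uniformly in $x$ to a sum of super solitons. In every case the convergence is uniform outside the strips, and on the whole line for the components of Grassmann degree $0$ and $1$.

We begin with the proof of (i). Put $f_j=J_1^-(\mu_j)$. Since $a(\bar\lambda)=\overline{a(\lambda)}$, and $*$ maps $J_1^-(\lambda)$ to $J_1^-(\bar\lambda)$, the data $(\mu_j,f_j)$ are admissible. Let $\Phi_0$ be the transform of $\Phi$ by them.

As $x\to-\infty$, $f_j$ tends to $(1,0,0)^T$. As $x\to+\infty$ it tends to $(a(\mu_j),0,0)^T=0$. It therefore lies in the space of decaying solutions, which is spanned by the columns of $J_2^+e^{\eta}$. So $e^{-\eta}f_j$ tends to a pure vector in $\operatorname{im}P$. Both limits are reached faster than any power, with all derivatives. Pure steps preserve vacua and pure vectors, so \eqref{D} shows that $\Phi_0$ is localized.

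By \eqref{pure}, the first Jost column of $\Phi_0$ is $TJ_1^-/\prod(\lambda-\mu_j)$, where $T$ now acts on $f$. Its limit at $+\infty$ gives
\begin{equation}\label{a}
a_0(\lambda)=a(\lambda)\prod_j\frac{\lambda+\mu_j}{\lambda-\mu_j}.
\end{equation}
The body of this function has no zeros in $\re\lambda\ge0$, and Lemma 1 completes the proof of (i).

For the proof of (ii) we consider only $\Phi_0$ and drop the subscript. The substitution $(u,\alpha,\beta)\to(u+\pi,-\alpha,\beta)$ leaves \eqref{comp} and \eqref{lax} unchanged, so we may suppose that $u\to0$ as $x\to+\infty$. We write $O(t^{-s+})$ for a quantity that is $O(t^{-s+\epsilon})$ for every $\epsilon>0$, uniformly in $x$. By \eqref{unit} we can define
\[
M=(J_1^-a^{-1},J_2^+)\ \text{ for }\re\lambda>0,\qquad M=(J_1^+,J_2^-d^{-1})\ \text{ for }\re\lambda<0 .
\]
Then $Me^{\eta P}$ is a fundamental solution of the linear system. By \eqref{diag}, $M$ has the following limits from both half-planes, with certain odd functions $q,q'$ of $x,t$:
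\begin{equation}\label{ends}
M(\infty)=I-i\beta e_{31}+qe_{32},\qquad M(0)=R(I+i\alpha e_{13}+q'e_{23}).
\end{equation}

Put $\lambda=ik$ and $Y(k)=M(\infty)^{-1}M(ik)$. This function is bounded and equals $I+O(1/k)$ at infinity. Its boundary values thus satisfy $Y_\pm-I\in H^2_\pm$, the Hardy spaces of the upper and lower half-planes. On the real $k$ axis,
\begin{equation}\label{rh}
Y_+=Y_-V,\qquad V=\begin{pmatrix}1&0\\-e^{i\vartheta}\rho&I\end{pmatrix}\begin{pmatrix}1&e^{-i\vartheta}\rho'\\0&I\end{pmatrix},
\end{equation}
where $\rho=ba^{-1}$, $\rho'=b'd^{-1}$ and $\vartheta=kx^-+x^+/k$. The entries of $\rho,\rho'$ lie in the space $\mathcal S_0$ of Schwartz functions that vanish to infinite order at $k=0$.

By \eqref{unit}, $V^\circ$ is positive definite, uniformly in $k,x,t$. This gives the estimate
\begin{equation}\label{apriori}
\|X_\pm\|_2\le C\|X_+-X_-V\|_2\qquad\text{for all }X_\pm\in H^2_\pm,
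\end{equation}
with $C$ independent of $x,t$. For $V^\circ$ it follows on taking the scalar product with $X_-$, which is orthogonal to $X_+$. For $V$ it follows by induction on the Grassmann degree, since $V-V^\circ$ is uniformly bounded and raises that degree.

We now construct an approximate solution of \eqref{rh}. With $\xi=x/t$ and $\omega(k)=(k^2-1)/(k^2+1)$,
\begin{equation}\label{phase}
\frac{d\vartheta}{dk}=\tfrac12t(1+k^{-2})(\omega-\xi).
\end{equation}
For $r\in\mathcal S_0$ and $p\geq1$ the ratio of $|r|^p$ to $|d\omega/dk|$ is bounded. Hence, for every interval $B$,
\begin{equation}\label{small}
\int_{\omega(k)\in B}|r|^p\,dk\le C|B| .
\end{equation}
We factor $V=W_-^{-1}\Omega W_+$ as follows. Where $\omega<\xi$ we use \eqref{rh}, with $\Omega=I$. Where $\omega>\xi$ we put $K=I-\rho\rho'$, $\Omega=\diag(1+\rho'K^{-1}\rho,\,K)$ and
\[
W_-=\begin{pmatrix}1&-e^{-i\vartheta}\rho'K^{-1}\\0&I\end{pmatrix},\qquad
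W_+=\begin{pmatrix}1&0\\-e^{i\vartheta}K^{-1}\rho&I\end{pmatrix}.
\]
In both regions the phase in $W_+$ increases with $k$ and the phase in $W_-$ decreases.

The factor $\Omega$ has to be removed by a solution of $\delta_+=\delta_-\Omega$. In the bosonic case this is a scalar problem. Here $K$ takes values in $GL(1|1)$, and we solve the problem in a suitable algebra. Let $\HH_\pm$ be the Hardy projections, with $\HH_++\HH_-=1$. Let $\mathcal A$ be the set of families of functions $g(k)$, indexed by $\xi\in\mathbb R$, such that
\[
\|g\|_p\le C_p,\qquad\|g(\cdot+y)-g\|_p\le C_{p,s}|y|^s
\]
for all $1<p<\infty$ and $0<s<1/p$, uniformly in $\xi$. The set $\mathcal A$ is closed under products, by H\"older's inequality, and under $\HH_\pm$, by the theorem of M.~Riesz. It is closed under $g\mapsto e^g-1$ when $\re g$ is uniformly bounded. It contains the entries of $\Omega-I$ and of the real diagonal matrix $\ln\Omega^\circ$, since their $L^1$ norms and total variations are uniformly bounded.

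Put $\delta_\pm^\circ=\exp(\pm\HH_\pm\ln\Omega^\circ)$. The exponents have the bounded real parts $\pm\frac12\ln\Omega^\circ$, so these matrices and their inverses lie in $I+\HH_\pm\mathcal A$. The matrix $Z=\delta_-^\circ\Omega(\delta_+^\circ)^{-1}-I$ lies in $\mathcal A$ and has zero body. The equations
\[
L_-=I-\HH_-(L_-Z),\qquad L_+=I+\HH_+(L_-Z)
\]
are therefore solved by a finite iteration, and $L_\pm^{-1}$ are polynomials in $L_\pm$. Then $\delta=L\delta^\circ$ is block diagonal and satisfies
\[
\delta_+=\delta_-\Omega,\qquad \delta_\pm,\ \delta_\pm^{-1}\in I+\HH_\pm\mathcal A .
\]

Fix a double sector $|\operatorname{Im}\zeta|\ge c|\zeta|$ with $c>0$. In it $|k-\zeta|\ge c|k|$ for real $k$. By Cauchy's formula,
\[
\delta(\zeta)=I+\frac1{2\pi i}\int\frac{\delta_-(\Omega-I)}{k-\zeta}\,dk ,
\]
and similarly for $\delta^{-1}$. Since $\Omega-I$ vanishes to infinite order at $0$, the matrices $\delta^{\pm1}$ are bounded in the sector, uniformly in $\xi$, and have limits at $\zeta=0$. For two values $\xi,\xi'$, the jump of $\delta_\xi\delta_{\xi'}^{-1}$ is $\delta_{\xi,-}(\Omega_\xi\Omega_{\xi'}^{-1}-I)\delta_{\xi',-}^{-1}$. It is supported where $\omega$ lies between $\xi$ and $\xi'$. Cauchy's formula, H\"older's inequality and \eqref{small} give
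\begin{equation}\label{holder}
|\delta_\xi(\zeta)-\delta_{\xi'}(\zeta)|\le C|\xi-\xi'|^{2/3}
\end{equation}
in the sector.

The oscillating factors are controlled by the next lemma.

\noindent{\bf Lemma 2.} {\it Let $g\in\mathbb C+\mathcal A$ and $r\in\mathcal S_0$. For either sign, let $G=g\,r\,e^{\pm i\vartheta}$ where $\pm(\omega-\xi)>0$, and $G=0$ elsewhere. Then for $1<p\le2$
\[
\|\HH_-G\|_p=O(t^{-1/(2p)+}),\qquad\int G\,dk=O(t^{-1/2+}),
\]
uniformly for $r$ in bounded subsets of $\mathcal S_0$. The same holds for $\bar G$, with $\HH_+$ in place of $\HH_-$.}

\noindent{\it Proof.} Take the upper sign; the other case is identical. Put $\ell=t^{-1/2+\epsilon'}$ with $\epsilon'>0$ small. Let $\kappa$ be a fixed smooth function of $(\omega-\xi)/\ell$, equal to $0$ where $\omega-\xi\le\ell$ and to $1$ where $\omega-\xi\ge2\ell$. By H\"older's inequality and \eqref{small}, replacing the sharp cutoff by $\kappa$ changes $G$ by $O(\ell^s)$ in $L^p$, for every $s<1/p$.

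Next replace $g$ by a mollification $g_1$ whose Fourier transform is supported in $|y|\le t\ell/8$. By the definition of $\mathcal A$ the error in $L^p$ is $O((t\ell)^{-s})$, and $\|g_1\|_\infty\le Ct$.

It remains to treat $g_1G_1$, where $G_1=\kappa re^{i\vartheta}$. On the support of $\kappa$, \eqref{phase} gives
\[
\vartheta^{(1)}\ge t\ell/2,\qquad|\vartheta^{(n+1)}|\le C_n(1+|k|^{-1})^n\ell^{-n}\vartheta^{(1)} ,
\]
where $\vartheta^{(n)}$ is the $n$th derivative in $k$. For $y\le t\ell/4$ we thus have $\vartheta^{(1)}-y\ge(\vartheta^{(1)}+|y|)/3$. Integrate by parts $n$ times; the powers of $1/k$ are absorbed by $r$. For these $y$ we get
\[
\Big|\int G_1e^{-iyk}dk\Big|\le C_n\big(t\ell^2+\ell|y|\big)^{-n},
\]
and the same bound holds for $kG_1$. Note that $t\ell^2=t^{2\epsilon'}$. A smooth cutoff in $y$ therefore splits $G_1$ as $G_2+G_3$, where $G_2$ has spectrum in $y\ge t\ell/8$ and $\|(1+|k|)G_3\|_2$ decays faster than any power of $t$. Then $\HH_-(g_1G_2)=0$, and $g_1G_3$ is negligible in $L^p$. This proves the first estimate.

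For the second, write $\int G\,dk=\int\HH_-\big((k+i)G\big)(k+i)^{-1}dk$ and take $p$ close to $1$. The last assertion follows by conjugation. $\square$

Put $F_\pm=\delta_\pm W_\pm$, so that $F_+=F_-V$. The functions
\[
X_\pm=Y_\pm-F_\pm+\HH_\mp(F_\pm-\delta_\pm)
\]
lie in $H^2_\pm$, and
\[
X_+-X_-V=\HH_-(F_+-\delta_+)-\HH_+(F_--\delta_-)\,V.
\]
Lemma 2 applies to each Grassmann coefficient of $F_\pm-\delta_\pm$. Together with \eqref{apriori} it gives
\begin{equation}\label{quarter}
\|Y_\pm-F_\pm\|_2=O(t^{-1/4+}).
\end{equation}

The rate is doubled by using the identity $Y_+F_+^{-1}=Y_-F_-^{-1}$. Write
\[
F_\pm^{-1}=\delta_\pm^{-1}+n_\pm G_\pm,\qquad n_\pm=\frac{k}{k\pm i}.
\]
Division by $n_\pm$ preserves $\mathcal S_0$, so Lemma 2 applies to $G_\pm$. The matrices $\Theta_\pm=\delta_\pm^{-1}+n_\pm\HH_\pm G_\pm$ are the boundary values of a function $\Theta$ analytic off the real axis, and $Y_\pm\Theta_\pm-I\in H^2_\pm$. Since $\Theta_\pm=F_\pm^{-1}-n_\pm\HH_\mp G_\pm$, Cauchy's formula gives
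\[
Y(\zeta)\Theta(\zeta)-I=\frac1{2\pi i}\int\frac{n_-Y_-\HH_+G_--n_+Y_+\HH_-G_+}{k-\zeta}\,dk .
\]
In the sector, $|n_\pm/(k-\zeta)|\le C/(1+|k|)$. Split $Y_\pm$ into $Y_\pm-F_\pm$ and $F_\pm$. The first part contributes $O(t^{-1/2+})$, by \eqref{quarter} and Lemma 2 with $p=2$. So does the second, by Lemma 2 with $p$ close to $1$, because $F_\pm/(1+|k|)$ is uniformly bounded in the dual space $L^{p'}$. Moreover $\Theta(\zeta)=\delta(\zeta)^{-1}+O(t^{-1/2+})$, by the second estimate of Lemma 2 applied with $r/(k-\zeta)$. We conclude that
\begin{equation}\label{Ydelta}
Y(\zeta)=\delta(\zeta)+O(t^{-1/2+})
\end{equation}
uniformly in the sector, and hence also at $\zeta=0$.

Let $R_2$ be the upper left $2\times2$ block of $R$. By \eqref{ends}, the entries of $Y(0)$ satisfy
\[
Y_{12}=i\sin u,\qquad(Y_{31},Y_{32})=(i\beta,-q)R_2,\qquad(Y_{13},Y_{23})^T=R_2(i\alpha,q')^T .
\]
The matrix $\delta(0)$ is bounded and block diagonal, so $\sin u=O(t^{-1/2+})$. As $u$ is continuous and tends to $0$ at $x=+\infty$, we get $u=O(t^{-1/2+})$. Thus $R_2=I+O(t^{-1/2+})$, and $\alpha$, $\beta$ and $q+\delta_{32}(0)$ are all $O(t^{-1/2+})$. This proves (ii). It also gives, for $\re\lambda^\circ\ne0$,
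\begin{equation}\label{M}
M(x,t,\lambda)=\mathcal M(\xi,\lambda)+O(t^{-1/2+}),\qquad \mathcal M=\big(I-\delta_{32}(0)e_{32}\big)\delta(-i\lambda).
\end{equation}
The matrix $\mathcal M$ is block diagonal, it is bounded together with its inverse, and it obeys \eqref{holder}. By Cauchy's estimates for the derivatives in $\lambda$, all this remains true when $\lambda$ has a soul.

We turn to the proof of (iii). By (i), the fields of $\Phi$ are given by \eqref{D}, with the fields of $\Phi_0$ and
\[
f_j=M(x,t,\lambda_j)\,e^{\eta_jP}c_j,\qquad\eta_j=\lambda_jx^--x^+/\lambda_j,
\]
for constant vectors $c_j$. Both even entries of $c_j$ are invertible. Otherwise $f_j^\circ$ would be asymptotically pure of the same type at both ends. By \eqref{pure} it would then contribute the factor $1$ to the body of the analogue of \eqref{a}, and $a^\circ$ would not vanish at $\mu_j^\circ$.

The real part of $\eta_j^\circ$ is a positive multiple of $x-v_jt$, and the soul of $\eta_j$ contributes only polynomial factors to $e^{\pm\eta_j}$. Outside the strip $|x-v_jt|\le t^\epsilon$, the vector $e^{\eta_jP}c_j$ is therefore a scalar multiple of
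\begin{equation}\label{far}
(I-P)c_j+O(t^{-\infty})\quad(x<v_jt),\qquad Pc_j+O(t^{-\infty})\quad(x>v_jt).
\end{equation}
The scalar does not affect $\mathcal D$.

Suppose first that $(x,t)$ lies in none of the strips. By \eqref{M} and \eqref{far}, each normalized $f_j$ is bounded, has body bounded away from zero, and is pure up to $O(t^{-1/2+})$. The denominator of $\mathcal D$ has body bounded away from zero, so $\mathcal D$ is uniformly Lipschitz near these data. By (ii) and \eqref{pure}, $w$ is within $O(t^{-1/2+})$ of a vacuum.

Suppose next that $(x,t)$ lies in the strip of velocity $v$; for large $t$ the strips are disjoint. For $v_j\ne v$ we use \eqref{far}. For $v_j=v$, the vector $e^{\eta_jP}c_j$ is a multiple of $e^{s_jP}\hat c_j$, where
\[
\hat c_j=\frac{e^{\eta_j^\circ P}c_j}{1+|e^{\eta_j^\circ}|},\qquad
s_j=\eta_j-\eta_j^\circ=\nu_j\Big(x^-+\frac{x^+}{\lambda_j\lambda_j^\circ}\Big)=t\nu_j\,O(1).
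\]
The vectors $\hat c_j$ are bounded, and their bodies are bounded away from zero.

Expand $\mathcal D$ in its finite Taylor series in the nilpotent elements $s_j$. Each coefficient is a polynomial in the fields of $\Phi_0$, the matrices $M(\lambda_j)$ and the normalized vectors, divided by a power of $\tau\tilde\tau$ at $s=0$. It is therefore bounded and uniformly Lipschitz near the actual values of these arguments. We now replace $w_0$ by its vacuum, replace $M(x,t,\lambda_j)$ by the constant matrix $\mathcal M(v,\lambda_j)$, and drop the errors in \eqref{far}. Since $|\xi-v|\le t^{-3/4}$, part (ii), \eqref{holder} and \eqref{M} show that each coefficient changes by $O(t^{-1/2+})$.

The new series is exactly the $N$-fold transform of a vacuum. Its data are pure for $v_j\ne v$, and equal $e^{\eta_jP}\mathcal M(v,\lambda_j)c_j$ for $v_j=v$. They are admissible, because $\mathcal M(v,\lambda_j)$ is the limit of $M(vt,t,\lambda_j)$ and so respects $*$. The transformation is symmetric in its data, so we may perform the pure steps first. They give a vacuum, and they act on the other data by a constant product $T_v(\lambda)$ of matrices \eqref{pure}. What remains is a super soliton $w_v$, with data
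\begin{equation}\label{param}
e^{\eta_jP}\,T_v(\lambda_j)\,\mathcal M(v,\lambda_j)\,c_j,\qquad v_j=v .
\end{equation}
The factor $T_v$ is the effect of the other solitons on the position, phase and fermionic parameters of $w_v$. The factor $\mathcal M$ is the effect of the radiation.

We have shown that in the strip $(e^{iu},\alpha,\beta)$ differs from $(e^{iu_v},\alpha_v,\beta_v)$ by a remainder of the form stated in \eqref{main}. The function $e^{-iu_v}$ is a polynomial in the $t\nu_j$ with bounded coefficients. Taking the logarithm of $e^{iu}e^{-iu_v}$, we obtain a remainder of the same form for $u-u_v$ modulo $2\pi$. Outside its own strip, $w_v$ is within $O(t^{-\infty})$ of a vacuum. Thus \eqref{main} holds at every point with some integer $n$. The body of $u-\sum u_v$ is continuous and the body of the remainder is small, so $n$ is constant for large $t$. This completes the proof of the Theorem.

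The following exact solution shows that \eqref{main} cannot be simplified. Let $\Lambda$ have generators $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put $\nu=\varepsilon_1\varepsilon_2$ and $\lambda=1+\nu$, so that $\eta=\nu t-x$. The function
\[
B(x,t)=\int_{\mathbb R}e^{-p^2}\cos(px)\cos\big(t\sqrt{1+p^2}\big)\,dp
\]
solves $\partial_+\partial_-B=-B$. Define
\[
u=-2\arctan e^\eta,\quad \alpha=-\varepsilon_3(B\tanh\eta+\lambda\partial_+B),\quad \beta=\varepsilon_3(\lambda B\tanh\eta-\partial_-B).
\]
Since $\alpha\beta=0$ and $\cos u=-\tanh\eta$, one checks directly that this is a localized solution of \eqref{comp}. Its body is a single kink at rest, with $a^\circ=(\lambda-1)/(\lambda+1)$, and is generic. At $x=0$ we have $\tanh\eta=\nu t$, and the method of stationary phase gives
\[
\beta(0,t)=\sqrt{\frac{2\pi}{t}}\Big[\varepsilon_3\big(\sin(t+\tfrac\pi4)+o(1)\big)+t\,\varepsilon_1\varepsilon_2\varepsilon_3\big(\cos(t+\tfrac\pi4)+o(1)\big)\Big].
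\]
On the other hand, every component of a super kink with $\lambda_1^\circ=-1$ is a polynomial in $t$ at $x=0$. Whichever such kink is subtracted, the $\varepsilon_3$ component of the remainder is not $o(t^{-1/2})$, and the $\varepsilon_1\varepsilon_2\varepsilon_3$ component is not $o(t^{1/2})$. So the exponent in \eqref{main} is optimal up to $\epsilon$, and resolution with a uniformly vanishing remainder is false in general.

To summarize, we have proved a closed formula for the $N$-fold Darboux transformation of the super sine-Gordon equation and shown that it is regular and invertible for admissible data. Every localized solution with generic body is obtained in this way from a solution that decays like $t^{-1/2+\epsilon}$. Such a solution resolves into the super solitons \eqref{param}, and the only obstruction to uniform convergence comes from the souls of the eigenvalues. We have not treated bodies with multiple eigenvalues or spectral singularities, and we have bounded the radiation without computing its leading term.

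\begin{thebibliography}{99}
\bibitem{CK} M. Chaichian and P. P. Kulish, Phys. Lett. B 78 (1978) 413.
\bibitem{KT} P. P. Kulish and S. A. Tsyplyaev, Supersymmetric $\cos\Phi_2$ model and the inverse scattering technique, Theor. Math. Phys. 46 (1981) 114.
\bibitem{GRC} B. Grammaticos, A. Ramani and A. S. Carstea, J. Phys. A 34 (2001) 4881.
\bibitem{MS} V. B. Matveev and M. A. Salle, {\it Darboux Transformations and Solitons}, Springer (1991).
\bibitem{LM} Q. P. Liu and M. Ma\~nas, Pfaffian solutions for the Manin-Radul-Mathieu SUSY KdV and SUSY sine-Gordon equations, solv-int/9806005.
\bibitem{SHS} M. Siddiq, M. Hassan and U. Saleem, On Darboux transformation of the supersymmetric sine-Gordon equation, hep-th/0605094.
\bibitem{Ber} S. Bertrand, On integrability aspects of the supersymmetric sine-Gordon equation, arXiv:1703.07925.
\bibitem{CVZ} P.-J. Cheng, S. Venakides and X. Zhou, Comm. Partial Differential Equations 24 (1999) 1195.
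\bibitem{CLL} G. Chen, J. Liu and B. Lu, Long-time asymptotics and stability for the sine-Gordon equation, arXiv:2009.04260.
\bibitem{DP} P. Deift and J. Park, Int. Math. Res. Not. (2011) 5505.
\bibitem{DZ} P. Deift and X. Zhou, Ann. of Math. 137 (1993) 295; Comm. Pure Appl. Math. 56 (2003) 1029.
\bibitem{Var} G. G. Varzugin, J. Math. Phys. 37 (1996) 5869.
\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems, arXiv:0910.2533.
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons}, Springer (1987).
\end{thebibliography}

\end{document}
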